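# Clifford eversion is multiplication by an invertible category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden proved that Clifford eversion is an equivalence between the 2-categories of symmetric and supersymmetric monoidal supercategories. We give a short, self-contained proof. Eversion is the degreewise product with one fixed category $\mathcal K$ of Clifford modules. Its inverse is the degreewise product with $\mathcal K^{\mathrm{op}}$, and the trivialization of the composite is the Hom functor of $\mathcal K$.

## 1. The theorem

### Definitions

We follow [SS] and [BE]. Fix a field $k$ of characteristic not 2 and an even integer $q\ge0$.

A *category* $\mathcal A$ means a family $(\mathcal A_i)_{i\in\mathbb Z/q}$ of categories enriched in super vector spaces. Objects of $\mathcal A_i$ have *degree* $i$, and a homogeneous morphism $f$ has *parity* $|f|$. Functors preserve both. We call $\mathcal A$ *nice* if each $\mathcal A_i$ has finite direct sums, its even idempotents split, and each object is the source of an odd isomorphism.

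In a monoidal category degrees add, and
$$(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'.$$
The associativity and unit constraints are even, and we suppress them as usual. For objects we write $XY=X\otimes Y$.

Let $e\in\mathbb Z/2$, and let $\omega=(\omega_1,\omega_2,\omega_\sharp)$ be a triple of $k^\times$-valued functions of degrees. Let $X,Y,Z$ have degrees $m,n,l$. A *symmetry of type* $(e,\omega)$ is a family of isomorphisms $\beta_{X,Y}:XY\to YX$ of parity $emn$ such that
$$\begin{aligned}
\beta\,(f\otimes g)&=(-1)^{|f||g|+|\beta|(|f|+|g|)}(g\otimes f)\,\beta, &&\text{(N)}\\
(1\otimes\beta_{X,Z})(\beta_{X,Y}\otimes1)&=\omega_1(m;n,l)\,\beta_{X,YZ}, &&\text{(H1)}\\
(\beta_{X,Z}\otimes1)(1\otimes\beta_{Y,Z})&=\omega_2(m,n;l)\,\beta_{XY,Z}, &&\text{(H2)}\\
\beta_{Y,X}\beta_{X,Y}&=\omega_\sharp(m,n). &&\text{(S)}
\end{aligned}$$
Omitting (S) defines a *braiding*. Type $(0,1)$ is an ordinary symmetry. The case $e=1$ is a (type II) *supersymmetry*.

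Let $\mathbf S(e,\omega)$ be the 2-category of nice monoidal categories with a symmetry of type $(e,\omega)$. Its 1-morphisms are the strong monoidal functors compatible with $\beta$, which we call *braided functors*. Its 2-morphisms are the even monoidal natural transformations.

The Clifford superalgebra $C_n$ has odd anticommuting generators $\alpha_1,\dots,\alpha_n$ with $\alpha_i^2=2$. We identify $C_m\otimes C_n=C_{m+n}$. Eversion depends on a positive divisor $p$ of $q$ and an isomorphism $C_p\cong\operatorname{End}_k(U)$, where $U$ is a super vector space. Such a $p$ is even. Classically, $p=8$ works over every $k$, and $p=2$ works if $-1$ is a square.

We treat two cases together, each with its own triple $F$. Write $\bar m\in\{0,1\}$ for $m$ modulo 2.

* **(a)** $4\mid p$, and $F_\sharp(m,n)=(-1)^{\binom m2\binom n2}$.
* **(b)** $k$ contains a primitive 16th root of unity $\zeta$, and $F_\sharp(m,n)=\zeta^{2\bar m\bar n}$.

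In both cases put
$$F_1=1,\qquad F_2(m,n;l)=F_\sharp(m,l)F_\sharp(n,l)/F_\sharp(m+n,l).$$
These are the factor systems $\mathtt A$ and $\mathtt B$ of [SS]. Also define a triple $D$ by $D_1=D_2=(-1)^{mnl}$ and $D_\sharp=(-1)^{mn}$.

The *Clifford eversion* $\operatorname{Cl}(\mathcal A)$ has as its objects of degree $i$ the $C_n$-modules in $\mathcal A_i$ with $n\equiv i\pmod p$. Its full definition is recalled in §4.

**Theorem.** *In cases (a) and (b), for every $(e,\omega)$, Clifford eversion is an equivalence of 2-categories*
$$\operatorname{Cl}:\mathbf S(e,\omega)\longrightarrow\mathbf S(e+1,\;D^{e+1}F^{-1}\omega).$$
*In particular, it gives equivalences*
$$\mathbf S(1,F\omega)\to\mathbf S(0,\omega)\qquad\text{and}\qquad \mathbf S(0,\omega)\to\mathbf S(1,DF^{-1}\omega).$$
*The same holds for braidings.*

### Previous work and what is new

Case (a) is the eversion theorem of Sam and Snowden [SS, Theorem 1.2 and §8.5], who developed supersymmetric categories following Kapranov [K]. They assume $4\mid q$ and $p\mid q$, which becomes (a) on replacing $p$ by $\operatorname{lcm}(p,4)$; see the remark ending §4. Case (b) allows every even $q$. A result of this kind is mentioned in [SS, §8.5] without proof.

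The proof in [SS] is the only one I know. It establishes identities in the spin-symmetric groups and transfers them to Clifford algebras. It then checks the symmetry axioms for the eversion of an arbitrary category, with different signs in the two directions. Finally it deduces the equivalence from $\operatorname{Cl}^p\simeq\mathrm{id}$, using auxiliary functors $\operatorname{Cl}^{(r)}$. The compatibility of these last equivalences with the tensor products and symmetries is left to the reader.

What is new here is the proof, which is simpler in three ways.

1. **There is no iteration.** The inverse is given by an opposite category. The compatibility with tensor products and symmetries amounts to the interchange law and axiom (N).
2. **The hexagons are computed once, for vector spaces.** This handles all categories and both directions.
3. **No spin-symmetric groups, braid relations or factor-system axioms are used.** The sign $(-1)^{\binom m2\binom n2}$ comes from reading a rectangle by rows and by columns.

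The proof also offers an answer to the request in [SS, §1.9] for a conceptual explanation. The theorem is a categorical form of the isomorphism $R\otimes R^{\mathrm{op}}\cong\operatorname{End}_k(R)$, which provides inverses in Wall's graded Brauer group [W].

Related ideas appear elsewhere. Symmetric graded extensions are made into a group in [DN, §8.5], twisted symmetries are studied through Picard spectra in [KR], and the Morita invertibility of Clifford algebras is treated homotopically in [A]. The condition $c_{U,U}=1$ below is of the kind familiar from stabilizing monoidal categories [V, §4]. We use no results from these papers or from [SS].

## 2. Formal preliminaries

### Degreewise products

For monoidal categories $\mathcal A,\mathcal B$, let $\mathcal A\odot\mathcal B$ have as objects of degree $i$ the pairs $(X,Y)$ with $X\in\mathcal A_i$ and $Y\in\mathcal B_i$. Its Hom spaces are the tensor products of those of $\mathcal A$ and $\mathcal B$, and we write pure tensors as $f\boxtimes g$. Composition and $\otimes$ are componentwise, with the Koszul sign rule. This product is associative.

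Suppose $\beta,\gamma$ are symmetries on $\mathcal A,\mathcal B$ of types $(e,\omega),(e',\omega')$. Then
$$\beta\boxtimes\gamma\quad\text{is a symmetry of type}\quad(e+e',\,D^{ee'}\omega\omega'). \tag{1}$$
Indeed, (N) follows from the sign rule. The left side of each other axiom has the form
$$(g\boxtimes g')(f\boxtimes f')=(-1)^{|g'||f|}gf\boxtimes g'f',$$
and this sign is the corresponding component of $D^{ee'}$.

Let $\mathcal I$ consist of the finite-dimensional super vector spaces in every degree. The flip $P(v\otimes w)=(-1)^{|v||w|}w\otimes v$ is a symmetry of type $(0,1)$ on $\mathcal I$. For nice $\mathcal A$, the braided functor $X\mapsto(k,X)$ is an equivalence $\mathcal A\to\mathcal I\odot\mathcal A$. The pair $(V,X)$ is thus a model for $V\otimes X$ that involves no choices.

### Dense functors

Let $\mathcal A^\natural$ be obtained from $\mathcal A$ by adjoining finite direct sums and then images of even idempotents, in each degree. Tensor products, symmetries, functors and transformations extend entrywise to matrices. So $\natural$ is a 2-functor preserving types. If each object of $\mathcal A$ is the source of an odd isomorphism, then $\mathcal A^\natural$ is nice. If $\mathcal A$ is nice, then $\mathcal A\to\mathcal A^\natural$ is an equivalence.

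Call a functor $G$ *dense* if it is fully faithful and the identity of each object $Y$ of its target is a finite sum of composites of even maps $Y\to GX\to Y$. Then $G^\natural$ is an equivalence. The inclusion $\mathcal A\to\mathcal A^\natural$ is dense, and dense functors are closed under composition and under $\odot$.

### Modules

A module over a superalgebra $R$ is an object $M$ with a homomorphism $R\to\operatorname{End}(M)$. A module map is a morphism supercommuting with $R$. The tensor product of a $C_m$-module and a $C_n$-module is a $C_{m+n}$-module. We need two standard facts.

First, if $V,W$ are $R$-modules and $X,Y$ are $S$-modules, then
$$\operatorname{Hom}_{R\otimes S}\big((V,X),(W,Y)\big)=\operatorname{Hom}_R(V,W)\otimes\operatorname{Hom}_S(X,Y). \tag{2}$$
This holds because supercommuting with $R$ is a linear condition on the first tensor factor alone, and supercommuting with $S$ is one on the second. For finite-dimensional super vector spaces, the same formula holds with $V\otimes X$ and $W\otimes Y$ in place of the pairs.

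Second, there is Maschke's argument.

**Lemma 1.** *Every $C_n$-module $M$ in $\mathcal I$ or $\mathcal I\odot\mathcal A$ is an even retract of the free module $C_n\otimes M$.*

*Proof.* Let $\iota:M\to C_n\otimes M$ be induced by $1\in C_n$, and let $\alpha_I$ run over the $2^n$ basis monomials. The maps $\alpha_I\iota$ are the inclusions of a direct sum decomposition. So $r\alpha_I\iota=\alpha_I$ defines an even module map $r:C_n\otimes M\to M$.

The even map $2^{-n}\sum_I\alpha_I\iota\alpha_I^{-1}$ is a section of $r$. It is a module map because multiplication by each $\alpha_j$ permutes the $\alpha_I$ up to nonzero scalars. ∎

## 3. Clifford modules in vector spaces

Put $s_i=\frac12(\alpha_{i+1}-\alpha_i)$. Following [SS], define an element of $C_{m+n}$ of parity $mn$ by
$$t_{m,n}=\lambda_m^{\,n}\,(s_n\cdots s_{n+m-1})\cdots(s_2\cdots s_{m+1})(s_1\cdots s_m).$$
Here $\lambda_m=1$ in case (a), and $\lambda_m=\zeta^{2\bar m-m}$ in case (b). Let $\pi:C_m\otimes C_n\to C_n\otimes C_m$ be the Koszul flip, viewed as an automorphism of $C_{m+n}$. The following identities are the Clifford versions of those in [SS, §5.3].

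**Lemma 2.**

1. $t_{m,n}\,z=(-1)^{mn|z|}\pi(z)\,t_{m,n}$ for homogeneous $z\in C_{m+n}$.
2. $t_{m,n+l}=(1\otimes t_{m,l})(t_{m,n}\otimes1)$.
3. $t_{n,m}t_{m,n}=F_\sharp(m,n)$.

*Proof.* We have $s_i^2=1$. The element $s_i$ commutes with $\alpha_{i+1}-\alpha_i$, and anticommutes with $\alpha_{i+1}+\alpha_i$ and with the other $\alpha_j$. Hence $s_i\alpha_j=-\alpha_{\sigma(j)}s_i$, where $\sigma=(i\;\,i+1)$. The transpositions occurring in $t_{m,n}$ multiply to the permutation with $i\mapsto i+n$ for $i\le m$ and $m+j\mapsto j$. This proves part 1 for the generators, which suffices.

For part 2, split the defining product into its first $l$ and last $n$ brackets.

For part 3, first omit the scalars $\lambda$. Write $s_{i+j-1}$ in cell $(i,j)$ of an $m\times n$ rectangle. Then $t_{m,n}$ is the product of the entries ordered by decreasing $j$ and then increasing $i$. The element $t_{n,m}^{-1}$ is their product ordered by increasing $i$ and then decreasing $j$.

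The two orders disagree exactly on the pairs of cells $(i,j),(i',j')$ with $i<i'$ and $j<j'$. There are $\binom m2\binom n2$ such pairs. In each, the subscripts differ by at least 2, so the entries anticommute. This proves case (a).

In case (b) there is the additional factor
$$\lambda_m^n\lambda_n^m=\zeta^{2\bar m\bar n-2(m-\bar m)(n-\bar n)}=\zeta^{2\bar m\bar n}(-1)^{\binom m2\binom n2}.\qquad∎$$

Let $M,N$ be modules over $C_m,C_n$, and suppose $b:MN\to NM$ belongs to a family satisfying (N) on underlying objects. Then:

$(*)$ *The composite $b\,t_{m,n}^{-1}$ is a module map, and it satisfies* (N) *for module maps $f,g$.*

Indeed, (N) gives $bz=(-1)^{|b||z|}\pi(z)b$, so the first claim follows from Lemma 2(1). The second holds because the module map $f\otimes g$ supercommutes with $t_{m,n}^{-1}$.

Let $\mathcal C$ be the monoidal category whose objects of degree $i$ are the finite-dimensional $C_n$-modules with $n\ge0$ and $n\equiv i\pmod p$. We call $n$ the *rank*. Morphisms are module maps, and are zero between different ranks.

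Put $\kappa=DF^{-1}$. It depends only on its arguments modulo $p$, so we may evaluate it on ranks. It equals 1 whenever an argument is divisible by $p$.

**Lemma 3.** *The maps $c_{V,W}=P\,t_{m,n}^{-1}$, for $V,W$ of ranks $m,n$, form a symmetry of type $(1,\kappa)$ on $\mathcal C$. After reversing the parity of $U$ if necessary, $c_{U,U}=1$.*

*Proof.* Axiom (N) is $(*)$. Since $c$ is a module map, we can move elements of the Clifford algebra past it with the Koszul sign. Lemma 2 then gives
$$(1\otimes c_{V,Z})(c_{V,W}\otimes1)=(-1)^{mnl}P_{V,WZ}\,(t_{m,n}^{-1}\otimes1)(1\otimes t_{m,l}^{-1})=(-1)^{mnl}c_{V,WZ},$$
$$c_{W,V}c_{V,W}=(-1)^{mn}t_{m,n}^{-1}t_{n,m}^{-1}=\kappa_\sharp(m,n).$$
These are (H1) and (S). Inverting (H1) for $Z,V,W$ and applying (S) gives (H2), with scalar
$$\frac{\kappa_\sharp(l,m)\,\kappa_\sharp(l,n)}{\kappa_\sharp(l,m+n)\,\kappa_1(l;m,n)}=\kappa_2(m,n;l).$$

The module endomorphisms of $U$ are scalars, and by (2) so are those of $UU$. Thus $c_{U,U}$ is a scalar, and (S) shows that it is $\pm1$. If $\xi:U\to U'$ is an odd isomorphism, then (N) for $\xi\otimes\xi$ gives $c_{U',U'}=-c_{U,U}$. ∎

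From now on $c_{U,U}=1$, and we place $U$ in degree 0.

## 4. Eversion is a degreewise product

We recall the definition from [SS, §§8.4–8.5]. Let $(\mathcal A,\beta)$ be in $\mathbf S(e,\omega)$. Define the monoidal category $\operatorname{Mod}(\mathcal A)$ in the same way as $\mathcal C$, using modules in $\mathcal I\odot\mathcal A\simeq\mathcal A$. It contains $U=(U,\mathbf 1)$. For $M,N$ of ranks $m,n$, put
$$\beta'_{M,N}=(-1)^{emn}(P\boxtimes\beta)\,t_{m,n}^{-1}:MN\to NM,$$
$$h_N=(P\boxtimes1)\,t_{n,p}^{-1}:NU\to UN.$$
By $(*)$ these are natural isomorphisms of modules, and $h$ is even. (In [SS] the Clifford element is applied after $\beta$. Moving it across $\beta$ gives our factor $(-1)^{emn}$.)

The category $\operatorname{Cl}(\mathcal A)$ has the same objects as $\operatorname{Mod}(\mathcal A)$. For $M,N$ of the same degree,
$$\operatorname{Hom}_{\operatorname{Cl}(\mathcal A)}(M,N)=\varinjlim_{m+ap=n+bp}\operatorname{Hom}_{\operatorname{Mod}(\mathcal A)}(MU^a,NU^b),$$
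with transition maps $f\mapsto f\otimes1_U$. The identity of $MU$ represents an even isomorphism $u_M:M\to MU$, and
$$u_Nf=(f\otimes1_U)\,u_M\qquad\text{for module maps } f:M\to N. \tag{3}$$
Every morphism has the form $u^{-b}fu^a$ with $f$ a module map. The tensor product is extended by the rules
$$1_M\otimes u_N=u_{MN},\qquad u_M\otimes1_N=(1_M\otimes h_N)\,u_{MN}, \tag{4}$$
and the symmetry is $\beta'$.

Let $\mathcal K$ be the result of the same construction applied to $\mathcal C$, with $\beta'=c$ and $h_V=c_{V,U}$. In other words, $\mathcal K$ is the eversion of $\mathcal I$.

**Proposition 4.** *These rules make $\operatorname{Cl}(\mathcal A)$ a nice monoidal category with a symmetry of type $(e+1,D^e\kappa\omega)$, and $\mathcal K$ one of type $(1,\kappa)$. There is a dense braided functor*
$$\mathcal K\odot\mathcal A\longrightarrow\operatorname{Cl}(\mathcal A),\qquad (V,X)\mapsto(V,X),$$
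*which is 2-natural in $\mathcal A$.*

*Proof.* **Before the colimit.** Letting $C_n$ act on $(V,X)$ through $V$ gives a monoidal functor $\mathcal C\odot\mathcal A\to\operatorname{Mod}(\mathcal A)$. It is fully faithful by (2) with $S=k$. By Lemma 1, every module is an even retract of an object in its image. On the image, the sign rule gives
$$\beta'=c\boxtimes\beta,\qquad h=c_{-,U}\boxtimes1. \tag{5}$$

Identities between natural transformations pass to retracts. So by (1) and Lemma 3, $\beta'$ is a symmetry of the stated type on $\operatorname{Mod}(\mathcal A)$. In the same way, Lemma 3 with one argument equal to $U$ gives
$$h_{\mathbf 1}=1,\qquad h_U=1,\qquad h_{MN}=(h_M\otimes1)(1\otimes h_N), \tag{6}$$
$$\beta'_{M,NU}=(1\otimes h_M)(\beta'_{M,N}\otimes1_U),\qquad \beta'_{MU,N}(1\otimes h_N)=\beta'_{M,N}\otimes1_U. \tag{7}$$

**Passing to the colimit.** This step uses only (6), (7) and naturality, so it applies to $\mathcal K$ as well.

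A functor $G$ on modules, together with an even natural isomorphism $v_M:GM\to G(MU)$, extends to the colimit by $u^{-b}fu^a\mapsto v^{-b}G(f)v^a$. Hence (4) defines $M\otimes-$ and $-\otimes N$ on all morphisms. The remaining axioms need only be checked on module maps and on the maps $u$. They are already known when no $u$ occurs.

*Units and associativity.* By (4) and (6), tensoring $u$ with $1_{\mathbf 1}$ leaves it unchanged, and each of $1\otimes1\otimes u$, $\;1\otimes u\otimes1$ and $u\otimes1\otimes1$ is independent of bracketing.

*Interchange.* We need $(f\otimes1)(1\otimes g)=(1\otimes g)(f\otimes1)$ when $f$ or $g$ is a map $u$. If only $g$ is, this is (3). If only $f$ is, it follows from (3) and the naturality of $h$. For $f=u_M$ and $g=u_N$, the two sides are
$$(1_M\otimes h_{NU})\,u_{MNU}\,u_{MN}\qquad\text{and}\qquad(1_M\otimes h_N\otimes1_U)\,u_{MNU}\,u_{MN}.$$
They agree by (6).

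*Naturality of $\beta'$.* Compose the two identities (7) on the right with $u_{MN}$. By (3) and (4) they become
$$\beta'(1_M\otimes u_N)=(u_N\otimes1_M)\beta',\qquad \beta'(u_M\otimes1_N)=(1_N\otimes u_M)\beta'.$$

*Niceness.* Modules of a fixed rank and degree inherit sums, images of idempotents and parity shifts from $\mathcal A$. Up to the isomorphisms $u$, any finite diagram in a given degree consists of module maps of a single rank. So $\operatorname{Cl}(\mathcal A)$ is nice.

**The comparison functor.** The functor $\mathcal C\odot\mathcal A\to\operatorname{Mod}(\mathcal A)$ commutes with $-\otimes U$. Taking colimits of Hom spaces gives a fully faithful functor $\mathcal K\odot\mathcal A\to\operatorname{Cl}(\mathcal A)$ sending $u\boxtimes1$ to $u$. It is dense by Lemma 1, and braided by (4) and (5).

Finally, a braided functor $G:\mathcal A\to\mathcal B$ with tensor constraint $\gamma$ acts on modules through $1\odot G$, and this commutes with $-\otimes U$. The constraint $1\boxtimes\gamma$ is a module map and commutes with the flips $P\boxtimes1$, so it respects (4). It respects $\beta'$ because $G$ is braided. A monoidal transformation $\eta$ acts by $1\boxtimes\eta$. This makes $\operatorname{Cl}$ a 2-functor, and the comparison functor commutes with these operations. ∎

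**Remark.** The normalizations $4\mid p$ in case (a) and $c_{U,U}=1$ are not stated in [SS], but the definition needs them. The interchange law for $u_{\mathbf 1}\otimes u_{\mathbf 1}$ says exactly that $h_U=1$. If $\lambda_m=1$ and $p\equiv2\pmod4$, then $c_{U,U}^2=-1$, so that law would fail. Neither normalization changes the underlying category $\operatorname{Cl}(\mathcal A)$ up to equivalence, since $-\otimes U$ is a Morita equivalence.

## 5. The inverse

The opposite category $\mathcal K^{\mathrm{op}}$ has a morphism $f^\circ:W\to V$ for each $f:V\to W$ in $\mathcal K$, with
$$g^\circ f^\circ=(-1)^{|f||g|}(fg)^\circ,\qquad f^\circ\otimes g^\circ=(f\otimes g)^\circ.$$
Let $\mathcal L$ be $\mathcal K^{\mathrm{op}}$ equipped with the maps $d_{V,W}=(c_{V,W}^{-1})^\circ$. Axiom (N) for $d$ is a rearrangement of (N) for $c$. A relation $gf=\mu r$ among isomorphisms, with $\mu$ a scalar, gives
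$$(g^{-1})^\circ(f^{-1})^\circ=(-1)^{|f||g|}\mu^{-1}(r^{-1})^\circ.$$
Applying this to (H1), (H2) and (S) shows that $d$ is a symmetry of type $(1,D\kappa^{-1})=(1,F)$.

**Proposition 5.** *The Hom functor*
$$H:\mathcal K\odot\mathcal L\to\mathcal I,\qquad H(W,V)=\operatorname{Hom}_{\mathcal K}(V,W),\qquad H(g\boxtimes f^\circ)(x)=(-1)^{|f||x|}gxf,$$
*is a dense braided functor.*

*Proof.* Using $u$, we may replace finitely many objects of the same degree by isomorphic objects of a common rank $n$. For such objects $H(W,V)=\operatorname{Hom}_{C_n}(V,W)$. Indeed, the transition maps in the colimit are bijective, by (2) and $\operatorname{End}_{C_p}(U)=k$.

*$H$ is monoidal.* We have $H(\mathbf 1,\mathbf 1)=k$. The tensor product of $\mathcal K$ gives maps
$$H(W,V)\otimes H(W',V')\to H(WW',VV').$$
They are associative and unital, natural by the interchange law, and bijective by (2).

*$H$ is braided.* Axiom (N) for $c$ says precisely that
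$$H(c\boxtimes d)(x\otimes y)=(-1)^{|c|(|x|+|y|)}\,c\,(x\otimes y)\,c^{-1}=(-1)^{|x||y|}\,y\otimes x.$$

*$H$ is fully faithful.* Bijectivity on Hom spaces is preserved by finite sums, parity shifts and retracts in each of the four objects involved. By Lemma 1 we may therefore take all four to be the regular module $C_n$. The claim is then that
$$R\otimes R^{\mathrm{op}}\to\operatorname{End}_k(R)$$
is bijective for $R=\operatorname{End}_{C_n}(C_n)$. Since $H$ is monoidal and $C_n=C_1^{\otimes n}$, it suffices to treat $n=1$.

In that case $R$ has basis $1,\xi$, with $\xi$ odd and $\xi^2=-2$. The elements $\xi\otimes1$ and $1\otimes\xi^\circ$ act by
$$\begin{pmatrix}0&-2\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&2\\1&0\end{pmatrix}.$$
These span the off-diagonal matrices, so they generate the matrix algebra. Both sides have dimension 4, so the map is bijective.

*$H$ is dense.* Each degree contains a nonzero $V$. The even line is a retract of $H(V,V)$. Reversing the parity of one argument gives the odd line as a retract too. ∎

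### Proof of the theorem

Let $\mathcal L'$ be $\mathcal L$ with its symmetry multiplied by $(-1)^{mn}$. It also has type $(1,F)$. The Koszul flip $\mathcal L'\odot\mathcal K\to\mathcal K\odot\mathcal L$ is a monoidal isomorphism carrying $(-1)^{mn}d\boxtimes c$ to $c\boxtimes d$. So Proposition 5 also gives a dense braided functor $\mathcal L'\odot\mathcal K\to\mathcal I$.

Define
$$T\mathcal B=(\mathcal L\odot\mathcal B)^\natural,\qquad T'\mathcal B=(\mathcal L'\odot\mathcal B)^\natural.$$
By (1), both are 2-functors $\mathbf S(e+1,D^{e+1}F^{-1}\omega)\to\mathbf S(e,\omega)$. Propositions 4 and 5 give dense braided functors, 2-natural in $\mathcal B$ and $\mathcal A$:
$$\operatorname{Cl}(T\mathcal B)\longleftarrow\mathcal K\odot\mathcal L\odot\mathcal B\longrightarrow\mathcal I\odot\mathcal B\longleftarrow\mathcal B,$$
$$T'\operatorname{Cl}(\mathcal A)\longleftarrow\mathcal L'\odot\mathcal K\odot\mathcal A\longrightarrow\mathcal I\odot\mathcal A\longleftarrow\mathcal A.$$

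Apply $\natural$. Every arrow becomes a braided equivalence. The categories at the ends are nice, so they are naturally equivalent to their envelopes. A 2-natural transformation whose components are equivalences is a pseudonatural equivalence. Hence
$$\operatorname{Cl}\circ\,T\simeq\mathrm{id},\qquad T'\circ\operatorname{Cl}\simeq\mathrm{id},$$
and $\operatorname{Cl}$ is an equivalence of 2-categories.

Axiom (S) for $\mathcal A$ and $\mathcal B$ was used only to obtain (S) for the categories built from them. Omitting it proves the statement for braidings. ∎
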